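\documentclass[12pt,a4paper,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{An exact membrane for the Johannsen-Psaltis black hole:\\
rest frames, the photon region and a no-hair theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The Johannsen-Psaltis (JP) black hole deforms the Kerr metric by four
free functions of the radius. Its existing membrane description uses static
observers and the leading deformation parameters, and leads to a relation between
two of the hairs and to a pressure that diverges on the ergosphere. We obtain the
membrane in closed form for arbitrary functions, spin and radius. It is an
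isotropic fluid with a heat flux, it is smooth across the ergosphere, and it exists
for every regular JP metric, so no relation between the hairs is needed. On the
surfaces of constant radius the fluid loses its rest frame precisely in the photon
region. Changing their shape does not help: in any circular black hole spacetime
whose frame dragging has nonzero gradient along the axis, every symmetric sweep
from the horizon to infinity contains a membrane without a rest frame. At extremal
spin we find the wedge of hairs for which membranes near the horizon retain a rest
frame, and Kerr lies outside it. Finally, we prove that a rotating JP black hole
whose membranes feel no external force and all carry the full mass and angular
momentum is the Kerr black hole. None of the three conditions can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

General relativity allows an isolated, uncharged black hole only two parameters. To
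test this prediction one needs something to compare it with, namely a metric that
looks like Kerr from afar, differs from it in the strong field, and is not tied to
particular field equations. Johannsen and Psaltis proposed such a metric
\cite{JP}, and Johannsen later gave a version with four free functions, a regular
horizon and a Carter constant \cite{Joh}. Following \cite{AT}, we call the latter
the JP metric. In the absence of field equations, one would like to know which
physical requirements restrict these functions.

The membrane paradigm \cite{Damour,TPM,PW}, in which the black hole is traded for a
fluid on a timelike surface, offers such requirements. Agca and Tekin \cite{AT}
applied it to the JP metric, using a splitting developed for Kerr in \cite{AN}.
With the leading hairs $\epsilon_3,\alpha,b,z$ they concluded that a membrane needs
\begin{equation}
\epsilon_3=8\left(\sqrt{1+\alpha/8}-1\right),\qquad \alpha>-8 ,
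\label{old}
\end{equation}
and that its pressure diverges on the ergosphere. They extended the construction to
other black holes in \cite{AT2}. In \cite{AT3} they showed that this pressure,
which they trace to the acceleration of static observers and do not claim to be an
invariant, marks the horizons, ergosurfaces and ring of Kerr-Newman. A different
restriction was found recently by Bhatt \emph{et al.}\ \cite{Bhatt} from the
integrability of the first law. It involves the horizon values of three of the four
functions and leaves the fourth free.

Here we compute the membrane of the whole JP family exactly and study those of its
properties that do not depend on an observer. The relation (\ref{old}) and the
divergence both disappear. Two things take their place. One is a sharp criterion
for the membrane to have a rest frame, together with an obstruction that holds for
membranes of any shape and far beyond the JP family. The other is a no-hair theorem
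that fixes all four functions at all radii, up to a relabeling of the radius.

Several ingredients come from earlier work. Shells built from the Kerr metric are
known to carry heat flow \cite{KG}, and a band in which their stress has complex
eigenvalues was exhibited in \cite{Lopez}. We claim no novelty for the occurrence
of such a band at constant radius in Kerr. Its equatorial counterpart is the
absence of extremally accelerated observers between the two photon orbits (see
\cite{Page}, and Semer\'ak's work cited there). Photon surfaces and photon regions
have been described through extrinsic curvature in \cite{CVE,GK,KBG}, and the link
between tangent light rays and the null energy of a shell is used in \cite{DG}.

The paper is organized as follows. Section II recalls the membrane and introduces
the observer-independent quantities. Section III contains the results, starting
from the static limit and proceeding to the rotating black hole. The longer
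computations are in the Appendix. We set $G=c=1$.

\section{Setting up the Gravitational Membrane}

The material of this section is standard and serves to fix our conventions.

\subsection{The stress tensor and its fluid variables}

Let a timelike hypersurface enclose the black hole, with outward unit normal
$n^\mu$, induced metric $h_{\mu\nu}$ and extrinsic curvature
$K_{\mu\nu}=h_\mu{}^\alpha h_\nu{}^\beta\nabla_\alpha n_\beta$. The action
principle of Parikh and Wilczek \cite{PW} assigns to it the Brown-York tensor
\cite{BY}
\begin{equation}
t_{\mu\nu}=\frac{1}{8\pi}\left(Kh_{\mu\nu}-K_{\mu\nu}\right).
\label{BY}
\end{equation}
Choose an observer $u^\mu$ on the surface and put
$\gamma_{\mu\nu}=h_{\mu\nu}+u_\mu u_\nu$. Choose also a regulator $N$ such that
$Nu^\mu$ and $Nn^\mu$ tend to the horizon generator $\ell^\mu$. Define the
expansion, shear and pressure by
\begin{equation}
N\gamma_\mu{}^\alpha\gamma_\nu{}^\beta K_{\alpha\beta}
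=\sigma_{\mu\nu}+\tfrac12\Theta\gamma_{\mu\nu},\qquad
8\pi P=-NK_{\mu\nu}u^\mu u^\nu ,
\label{PWvar}
\end{equation}
with $\sigma_{\mu\nu}$ traceless. The spatial part of $Nt_{\mu\nu}$ is then
$(P-\zeta\Theta)\gamma_{\mu\nu}-2\eta\sigma_{\mu\nu}$ with $\eta=-\zeta=1/16\pi$.
These viscosities follow from the form of (\ref{BY}) and are the same for every
metric. The quantities $P$, $\Theta$ and $\sigma_{\mu\nu}$ depend on $u^\mu$ and $N$.

\subsection{Quantities that do not depend on the observer}

We consider circular spacetimes, that is, stationary and axisymmetric ones with the
isometry $(t,\phi)\to(-t,-\phi)$. Membranes are always taken to share these
symmetries. Then $t^\mu{}_\nu$ maps the plane spanned by $\partial_t,\partial_\phi$
to itself. In an orthonormal basis $(u,e)$ of this plane it acts as
\begin{equation}
\begin{pmatrix}-\rho&q\\-q&p\end{pmatrix},\qquad
\D=(\rho+p)^2-4q^2=t(k_+,k_+)\,t(k_-,k_-),
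\label{disc}
\end{equation}
where $k_\pm=u\pm e$. The number $\D$ is the discriminant of the characteristic
polynomial, so it is independent of the basis.

A \emph{rest frame} (Landau frame) is a timelike eigenvector of $t^\mu{}_\nu$. Its
projection on the plane is again a timelike eigenvector, whose velocity $v$
relative to $u$ obeys $qv^2-(\rho+p)v+q=0$. Hence there is a rest frame if $\D>0$.
If $\D<0$ there is none: the eigenvalues are complex, which is type IV in the
classification of \cite{HE}. If $\D=0$ the only eigendirection in the plane is
null, unless $q=\rho+p=0$.

We shall also need the external force on the fluid, and its mass and angular
momentum:
\begin{gather}
F_\mu=D^\nu t_{\nu\mu}=-\frac1{8\pi}h_\mu{}^\alpha R_{\alpha\beta}n^\beta,
\label{Codazzi}\\
M=\int\!\sqrt{-h}\,\big(t^\theta{}_\theta+t^\phi{}_\phi-t^t{}_t\big)\,d\theta\,d\phi,
\qquad
J=\int\!\sqrt{-h}\;t^t{}_\phi\,d\theta\,d\phi .
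\label{MJ}
\end{gather}
Here $D_\mu$ is the derivative of $h_{\mu\nu}$, and (\ref{Codazzi}) is the Codazzi
identity. The Tolman mass $M$ and the angular momentum $J$ equal the Komar
integrals of $\partial_t$ and $\partial_\phi$. We call a membrane
\emph{force-free} if $F_\mu=0$ on it.

\section{Membranes for the Static and Rotating JP Metrics}

\subsection{The metric and its nonrotating limit}

Write $s=\sin\theta$ and $x=\cos\theta$, and let a prime denote $\partial_r$. The
JP metric \cite{Joh} is
\begin{gather}
S\,g^{\mu\nu}\partial_\mu\partial_\nu=-V^2+E^2+\partial_\theta^2+\Delta Z\,\partial_r^2,
\qquad
V=\frac{X\partial_t+Y\partial_\phi}{\sqrt\Delta},\qquad
E=as\,\partial_t+\frac{\partial_\phi}{s},
\label{metric}\\
\Delta=r^2-2mr+a^2,\qquad X=(r^2+a^2)A,\qquad Y=aB,\qquad S=r^2+a^2x^2+f,\notag
\end{gather}
with $m>0$ and $|a|\le m$. The horizon is at $r_+=m+\sqrt{m^2-a^2}$. We allow
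$A,B,Z,f$ to be any smooth functions of $r\ge r_+$ with $A-1=O(r^{-3})$,
$B-1=O(r^{-2})$, $Z-1=O(r^{-2})$ and $f=O(r^{-1})$, their derivatives decaying
accordingly. The \emph{four-parameter family} used in \cite{AT} is
\begin{equation}
A=1+\frac{\alpha m^3}{r^3},\qquad B=1+\frac{bm^2}{r^2},\qquad
Z=1+\frac{zm^2}{r^2},\qquad f=\frac{\epsilon_3m^3}{r}.
\label{four}
\end{equation}
It is convenient to define
\begin{equation}
W=X-aYs^2,\qquad Q=X'Y-XY',\qquad \beta=\sqrt{g^{rr}}=\sqrt{\Delta Z/S}.
\end{equation}
As in \cite{Joh}, the metric is called \emph{regular} if $S$, $W$ and $Z$ are
positive for all $r\ge r_+$ and all $\theta$. We assume this throughout. Until
Sec.~III\,D the membranes are the surfaces $r=\text{const}>r_+$.

For $a=0$ the metric reads $-N^2dt^2+\beta^{-2}dr^2+S\,d\Omega_2$ with
$N=\sqrt{S\Delta}/X$. Equation (\ref{PWvar}) gives $8\pi P=\beta N'$, whose horizon
value is
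\begin{equation}
\kappa=\left.\frac{\sqrt Z}{4mA}\right|_{r=2m}.
\label{kstatic}
\end{equation}

This explains the origin of (\ref{old}). That relation equates two numbers. The
first, $1/(4m\sqrt{1+\alpha/8})$, is (\ref{kstatic}) for an auxiliary static metric
with $A=\sqrt{1+\alpha m^3/r^3}$ and $Z=1$, which is not the $a=0$ limit of
(\ref{four}). The second, $1/[4m(1+\epsilon_3/8)]$, is the true limit at $z=0$
regulated with $\beta$ in place of $N$. It therefore equals $\kappa$ times the
horizon value of $\beta/N=\sqrt ZX/S$. The two numbers refer to different metrics
and different normalizations of $\ell^\mu$, so they need not agree.

\subsection{A membrane for the rotating black hole}

We use Carter's frame \cite{Carter}, which consists of $u=V/\sqrt S$,
$e=E/\sqrt S$, $e_\theta=\partial_\theta/\sqrt S$ and $n=\beta\partial_r$. The
observer $u$ is timelike everywhere outside the horizon and rotates rigidly on each
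membrane. Lowering the indices gives
\begin{equation}
u_\mu dx^\mu=-\frac{\sqrt{S\Delta}}{W}\,(dt-as^2d\phi),\qquad
e_\mu dx^\mu=\frac{\sqrt S\,s}{W}\,(Xd\phi-Ydt).
\label{coframe}
\end{equation}
Contracting these forms with $V'$, we find
\begin{equation}
V'=\sqrt S\,(\lambda u-\chi e),\qquad
\lambda=\frac{W'}{W}-\frac{\Delta'}{2\Delta},\qquad
\chi=\frac{sQ}{W\sqrt\Delta}.
\label{Vprime}
\end{equation}
Now $K^{\mu\nu}=-\frac12\beta\,\partial_rh^{\mu\nu}$, and in
$Sh^{\mu\nu}\partial_\mu\partial_\nu=-V^2+E^2+\partial_\theta^2$ only $V$ depends on
$r$. Therefore
\begin{equation}
K^{\mu\nu}=\beta\left[\frac{S'}{2S}h^{\mu\nu}+\lambda u^\mu u^\nu
-\frac\chi2\,(u^\mu e^\nu+e^\mu u^\nu)\right],\qquad
K=\beta\left(\frac{3S'}{2S}-\lambda\right),
\label{K}
\end{equation}
and (\ref{BY}) becomes
\begin{gather}
t^{\mu\nu}=\rho\,u^\mu u^\nu+p\,\gamma^{\mu\nu}+q\,(u^\mu e^\nu+e^\mu u^\nu),\notag\\
8\pi\rho=-\beta\frac{S'}{S},\qquad
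8\pi p=\beta\left(\frac{S'}{S}-\lambda\right),\qquad
16\pi q=\beta\chi .
\label{main}
\end{gather}
The form of $\Delta(r)$ and of $S(r,\theta)$ was not used, so (\ref{main}) also
covers Kerr-Newman and every metric conformal to one of the form (\ref{metric}) by
a stationary, axisymmetric factor.

For the horizon limit take $N=1/u^t=\sqrt{S\Delta}/X$. The metric is smooth at
$r_+$ in the ingoing coordinates $d\tilde t=dt+X\,dr/(\Delta\sqrt Z)$ and
$d\tilde\phi=d\phi+Y\,dr/(\Delta\sqrt Z)$. In these coordinates
$Nu=\partial_{\tilde t}+(Y/X)\partial_{\tilde\phi}$ and
$Nn=Nu+(\Delta\sqrt Z/X)\partial_r$. Both tend to the generator
$\ell=\partial_{\tilde t}+\Omega_H\partial_{\tilde\phi}$, where
$\Omega_H=(Y/X)_{r_+}$, as required. The variables (\ref{PWvar}) are
\begin{equation}
\sigma_{\mu\nu}=0,\qquad
\Theta=\frac{\Delta\sqrt Z\,S'}{XS},\qquad
8\pi P=\frac{\sqrt Z}{X}\left[\frac{\Delta'}2
+\Delta\left(\frac{S'}{2S}-\frac{W'}{W}\right)\right].
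\label{PWexact}
\end{equation}
On the horizon $\Theta=0$, and the pressure is uniform and equal to $\kappa/8\pi$
with $\kappa=(\sqrt Z\Delta'/2X)_{r_+}$. This is the known surface gravity
\cite{Bhatt}, and it reduces to (\ref{kstatic}) at $a=0$ for all values of the
hairs.

In the family (\ref{four}) regularity can be solved exactly. Positivity of $S$, of
$Z$, and of $W$ on the axis gives the first three inequalities in (\ref{domain})
below. Since $W$ is linear in $s^2$, only the equator remains, where
$r^2W=r^4+\alpha m^3(r+a^2/r)-a^2bm^2$. The derivative
$4r^3+\alpha m^3(1-a^2/r^2)$ is positive, because $\alpha m^3>-r^3$ and $r\ge|a|$.
So it suffices to impose positivity at $r_+$, where $r+a^2/r=2m$.

\result{1}{For every regular JP metric the membrane is the isotropic fluid with heat
flux (\ref{main}). It is smooth for all $r>r_+$, and the variables
(\ref{PWexact}) are finite on the horizon. In the four-parameter family this holds
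on the whole regular domain, which is}
\begin{equation}
\epsilon_3>-\frac{r_+^3}{m^3},\qquad z>-\frac{r_+^2}{m^2},\qquad
\alpha>-\frac{r_+^3}{m^3},\qquad
\frac{a^2}{m^2}\,b<\frac{r_+^4}{m^4}+2\alpha .
\label{domain}
\end{equation}

Bounds of this kind for one hair at a time are familiar \cite{Joh,Tripathi}. At
$a=0$ they include the bounds $\epsilon_3,\alpha>-8$ of \cite{AT}. The domain
(\ref{domain}) is open, so it contains no relation between the hairs.

The pressure of \cite{AT} is $\beta^2\partial_r\ln|g_{tt}|/16\pi$, which is
(\ref{PWvar}) for the static observer with regulator $\beta$. An observer moving
along $\partial_t+\Omega\partial_\phi$ would in the same way find a pole wherever
that vector becomes null, so the pole moves with $\Omega$. Since (\ref{main}) is
smooth, the pole belongs to the observer and not to the fluid.

\subsection{The rest frame and the photon region}

From (\ref{disc}) and (\ref{main}), the invariant of the fluid is
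\begin{equation}
\D=\frac{\beta^2(\lambda^2-\chi^2)}{64\pi^2}
=\frac{Z\left[(2\Delta W'-\Delta'W)^2-4\Delta Q^2s^2\right]}{256\pi^2\,S\,\Delta\,W^2}.
\label{DJP}
\end{equation}
To interpret its sign, note that light rays are generated by the Hamiltonian
$\frac12Sg^{\mu\nu}k_\mu k_\nu$. Its radial part is
$\frac12(\Delta Zk_r^2-U)$, where $U=(V^\mu k_\mu)^2$ depends only on $r$ and on the
conserved $k_t,k_\phi$. A ray therefore stays at constant $r$ if and only if it
starts with $k_r=0$ and $U'=0$. Up to scale, the null vectors with $k_r=0$ are
$k=u+\cos\psi\,e+\sin\psi\,e_\theta$. For them, (\ref{Vprime}) and (\ref{main}) give
\begin{equation}
U'=2S(\lambda+\chi\cos\psi),\qquad
8\pi\,t(k,k)=-\beta(\lambda+\chi\cos\psi).
\end{equation}
So a spherical photon orbit passes through a point exactly when
$|\lambda|\le|\chi|$ there. The set of such points is called the photon region.

\result{2}{For every regular JP metric the photon region is the set $\D\le0$.
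Outside it the membrane has a rest frame, moving relative to the Carter observer
with the velocity $|v|<1$ given by $2v/(1+v^2)=-\chi/\lambda$. Where $\D<0$ it has
none. At a zero of $\D$ with $\chi\ne0$, the rest frame reaches the speed of light.}

The zone $\D<0$ is absent only in exceptional cases. At each latitude
$\lambda\to-\infty$ at the horizon and $\lambda\simeq1/r$ at infinity, so $\lambda$
has a zero. There $\D<0$, unless $\chi$ vanishes too. Off the axis this means
$V'=0$. As $V$ does not depend on $\theta$, the entire surface is then a photon
sphere, as happens for $a=0$.

For Kerr, the bracket in (\ref{DJP}) reproduces the known inequality for the photon
region \cite{GPL}. On the equator it gives
\begin{equation}
\D=\frac{r(r-3m)^2-4a^2m}{64\pi^2r^3\Delta},
\label{DKerr}
\end{equation}
which is finite at the ergosphere $r=2m$ when $a\neq0$, and negative between the two
circular photon orbits.

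\subsection{Membranes of arbitrary shape}

One might hope to keep a rest frame by using other surfaces. To settle this,
consider any circular metric,
\begin{equation}
ds^2=-\mathcal N^2dt^2+\mathcal R^2(d\phi-\omega\,dt)^2+g_{ij}\,dy^idy^j,\qquad
\Omega_\pm=\omega\pm\frac{\mathcal N}{\mathcal R},
\end{equation}
with $\mathcal N>0$ outside the horizon and $\mathcal R>0$ off the axis. A membrane
is generated by a smooth curve in the $(y^1,y^2)$ plane that joins the two halves
of the axis and meets them at right angles.

For constant $\Omega$, the Killing vector $\xi=\partial_t+\Omega\partial_\phi$ obeys
\begin{equation}
K(\xi,\xi)=\tfrac12\partial_n\,g(\xi,\xi),\qquad
g(\xi,\xi)=\mathcal R^2(\Omega-\Omega_+)(\Omega-\Omega_-).
\end{equation}
We set $\Omega=\Omega_\pm$ after differentiating, and use
$k_\pm=(\partial_t+\Omega_\pm\partial_\phi)/\mathcal N$ in (\ref{disc}). This gives
$8\pi\,t(k_\pm,k_\pm)=\pm(\mathcal R/\mathcal N)\,\partial_n\Omega_\pm$, and so
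\begin{equation}
\D=-\frac{\mathcal R^2}{64\pi^2\mathcal N^2}\,\partial_n\Omega_+\,\partial_n\Omega_-
=\frac{\mathcal R^2}{64\pi^2\mathcal N^2}
\left[\Big(\partial_n\frac{\mathcal N}{\mathcal R}\Big)^2-(\partial_n\omega)^2\right].
\label{Dgen}
\end{equation}

Light rings are the critical points of $\Omega_\pm$ \cite{CH}, so $\D$ vanishes on a
light ring for every membrane through it. If the metric has an equatorial
reflection symmetry, both gradients $\nabla\Omega_\pm$ are radial on the equator.
Tilting $n$ from the radial direction by an angle $\delta$ then multiplies $\D$ by
$\cos^2\delta$. The sign of $\D$ is thus the same for all membranes that cross the
equator transversally at a given point.

For a global statement, define a \emph{sweep} as a family of membranes
$y^i(\tau,\vartheta)$, with $0\le\tau\le1$ and $0\le\vartheta\le\pi$, such that:
\begin{enumerate}
\item the position and the outward normal are continuous in $(\tau,\vartheta)$, and
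the axis is met only at $\vartheta=0$ (north) and $\vartheta=\pi$;
\item off the axis, $\partial_n(\mathcal N/\mathcal R)$ is positive on the first
membrane and negative on the last.
\end{enumerate}
The members may intersect one another. The second condition expresses that the
sweep runs from the horizon, where $\mathcal N=0$, to the far region, where
$\mathcal N/\mathcal R\simeq1/(rs)$. For the JP metric
$\mathcal N/\mathcal R=\sqrt\Delta\,W/[s(X^2-a^2\Delta s^2)]$, and it holds for
the surfaces of constant $r$ close to $r_+$ and at large $r$.

Suppose that the derivative of $\omega$ along the northern half of the axis does
not vanish outside the horizon. At $\vartheta=0$ the normal points along the axis,
so $\partial_n\omega\ne0$ there for all $\tau$. By compactness the same is true
along the line $\vartheta=\vartheta_0$, for some small $\vartheta_0>0$. Along this
line $\partial_n(\mathcal N/\mathcal R)$ is continuous and changes sign. At its
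zero, (\ref{Dgen}) is strictly negative.

\result{3}{In any circular black hole spacetime in which $\omega$ has nonzero
derivative along one half of the axis, every sweep contains a membrane that has no
rest frame on an open set.}

No field equation and no separability were used. On the axis of the JP metric,
$\omega=(XY-a\Delta)/X^2$. For Kerr this gives
$\omega'=2ma(a^2-3r^2)/(r^2+a^2)^3$, so the result applies for every $a\ne0$. In
the family (\ref{four}), $r^4\omega'$ is continuous in $(1/r,\alpha,b)$ up to
$1/r=0$, where it equals $-6ma$. The result therefore applies to all sufficiently
small hairs as well.

\subsection{The extremal black hole}

For $|a|<m$, (\ref{DJP}) tends to $+\infty$ uniformly as $r\to r_+$. Membranes close
enough to the horizon then always have a rest frame. For $a=m$ we have
$\Delta=(r-m)^2$, and the limit, again uniform in $\theta$, is finite:
\begin{equation}
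\lim_{r\to m}\D=\frac{Z\,(W^2-Q^2s^2)}{64\pi^2SW^2}\bigg|_{r=m}.
\end{equation}
In the family (\ref{four}), the horizon values are
\begin{equation}
W=m^2\left[2+2\alpha-(1+b)s^2\right],\qquad Q=m^2(2-4\alpha+6b).
\end{equation}
On the equator, $W>|Q|$ is equivalent to
\begin{equation}
\frac{1+7b}{6}<\alpha<\frac{3+5b}{2}.
\label{wedge}
\end{equation}
These inequalities force $b>-1$. Then $W-|Q|s$ decreases with $s$, so it is positive
at all latitudes. If instead one of the inequalities is strictly reversed, then
$\D<0$ on the equator near the horizon. By Sec.~III\,D this does not depend on the
shape of the membrane.

\result{4}{Take a regular four-parameter black hole with $a=m$. Inside the wedge
(\ref{wedge}), all surfaces of constant $r$ close enough to the horizon have a rest
frame everywhere. Outside its closure, no membrane that crosses the equator
transversally close enough to the horizon has a rest frame there.}

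For $b=0$ the window is $1/6<\alpha<3/2$, which excludes Kerr. For extremal Kerr the
limit of $\D$ is negative on the belt $\sin\theta>\sqrt3-1$. This is the belt where
the Killing generator is spacelike just outside the horizon \cite{BH}. Suitable
hair thus restores a rest frame that the extremal Kerr membrane lacks.

\subsection{A no-hair theorem from the membrane}

Since the existence of the membrane leaves the hairs free, we now ask what follows
if the fluid behaves as an isolated system. Let $a\neq0$. The only component of the
force that can be nonzero is computed in the Appendix:
\begin{equation}
F_\theta=\frac{3\beta\,a\,s\,x}{8\pi}\left(\frac{aS'}{S^2}-\frac{Q}{W^2}\right).
\label{force}
\end{equation}
Consider one force-free membrane with $S'\ne0$, that is, with nonzero energy
density. Both $S'$ and $Q$ are independent of $\theta$, so $W/S$ is too. Comparing
the coefficients of $s^2$ gives $W=BS$, and in particular $B>0$. What remains of
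(\ref{force}) is $Q=aB^2S'$, which says that $(W-BS)'=0$. Such a membrane is
therefore force-free exactly when its radius is a multiple zero of
\begin{equation}
C(r)\equiv BS-W=(r^2+a^2)(B-A)+fB .
\label{C}
\end{equation}
The identity $C\equiv0$ is the known condition for the Klein-Gordon equation to
separate \cite{KSZ}, whose relation to the Ricci tensor is discussed in
\cite{Carter,PK}.

Now assume that all membranes are force-free and have $M=m$ and $J=am$. Let
$I=(r_1,\infty)$, with $r_1\ge r_+$, be the largest interval of this form on which
$S'>0$. It is nonempty by the falloff of $f$. On $I$ we have $C=0$ and $B>0$, and
$R=\sqrt{r^2+f}$ is a good radial coordinate. In terms of $R$ the metric has the
form (\ref{metric}) with
\begin{equation}
X\to R^2+a^2,\quad Y\to a,\quad S=R^2+a^2x^2,\quad
\Delta\to\tilde\Delta=\frac{\Delta}{B^2},\quad Z\to\tilde Z=ZB^2R'^2 .
\label{reduced}
\end{equation}
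Define a mass function $\mathcal M(R)$ by $\tilde\Delta=R^2+a^2-2R\mathcal M$. The
Appendix shows that
\begin{align}
M&=\sqrt{\tilde Z}\left[\mathcal M-\frac{R(R^2+a^2)}{2}\frac{d\mathcal M}{dR}
\int_{-1}^1\frac{dx}{R^2+a^2x^2}\right],\label{Mred}\\
J-aM&=\sqrt{\tilde Z}\;\frac{aR(R^2+a^2)}{4}\frac{d\mathcal M}{dR}
\int_{-1}^1\frac{(1+x^2)\,dx}{R^2+a^2x^2}.\label{Jred}
\end{align}
The last integral is positive, so $J=aM$ makes $\mathcal M$ constant. Then
$\sqrt{\tilde Z}\,\mathcal M=m$ makes $\tilde Z$ constant, and the falloff gives
$\tilde Z=1$ and $\mathcal M=m$. On $I$ the metric is therefore Kerr, with
Boyer-Lindquist radius $R$.

It remains to show that $I$ is the whole exterior. From $\tilde Z=1$ we get
$R'=1/(B\sqrt Z)$. Regularity makes $B=W/S$, $Z$ and $R$ positive and finite at
$r_1$, so $S'=2RR'$ is still positive there. By maximality, $r_1=r_+$. Finally,
$\tilde\Delta$ vanishes at $r_+$ and is positive beyond it, so $R(r_+)$ is the outer
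Kerr horizon.

\result{5}{A regular rotating JP black hole whose membranes are all force-free, with
mass $m$ and angular momentum $am$, is the Kerr black hole up to a relabeling of
$r$. For $0<|a|<m$, dropping any one of the three conditions admits non-Kerr
metrics.}

The second sentence is proved in the Appendix.

In the four-parameter family far less is needed, because
\begin{equation}
\frac{r^3}{m^2}\,C=b\,r^3+(\epsilon_3-\alpha)m\,r^2+a^2b\,r
+m\,(\epsilon_3bm^2-\alpha a^2)
\end{equation}
is a cubic, and a cubic with two distinct double zeros vanishes identically. Hence
\emph{two force-free membranes of nonzero energy density imply
$b=\alpha=\epsilon_3=0$.} Equation (\ref{Mred}) then reads $M=m\sqrt Z$, so $M=m$
on a single membrane removes $z$ as well. If $b=0$ from the start, as in the plots
of \cite{AT}, one such force-free membrane is enough: $C=C'=0$ gives
$\epsilon_3=\alpha$ and then $\alpha=0$.

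\section{Conclusions and Discussions}

We have given the membrane of the JP black hole for arbitrary deformation functions,
at any spin and any radius. It exists whenever the metric is regular, so the models
excluded by (\ref{old}) but allowed by (\ref{domain}) have a regular membrane. The
fluid is smooth on the ergosphere, and the pole found there gives no evidence on
where jets are produced. The region that the fluid singles out is the photon region,
in which it has no rest frame. Under the hypothesis of Result 3, no symmetric sweep
avoids such a zone, and at extremal spin the zone can reach the horizon. The hairs
are fixed once the fluid is required to be isolated, and then only Kerr survives.

The scope of these statements should be kept in mind. The loss of a rest frame
limits the fluid picture and is not a pathology of the spacetime. The exact
identification with the photon region holds for surfaces of constant $r$, whereas
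Result 3 allows any shape but assumes stationary, axisymmetric membranes. The
conditions of Result 5 are additional physical requirements, which a black hole
surrounded by matter need not satisfy. They amount to one component of the vacuum
equations and two angular averages, and we have shown them to be sufficient only
within the JP family. Whether Result 3 extends to membranes without symmetry
remains open.

\section*{Appendix: Details of the Computations}

\subsection*{1. The force}

The $t$ and $\phi$ components of $F_\mu$ vanish by the discrete symmetry. Write
$t^{\mu\nu}=p\,h^{\mu\nu}+(\rho+p)u^\mu u^\nu+q(u^\mu e^\nu+e^\mu u^\nu)$. The last
two terms have no $\theta$ components, so
\begin{equation}
F_\theta=\partial_\theta p
+\tfrac12\left[(\rho+p)u_\mu u_\nu+2q\,u_\mu e_\nu\right]\partial_\theta h^{\mu\nu}.
\end{equation}
From (\ref{metric}),
\begin{equation}
\partial_\theta h^{\mu\nu}=-\frac{\partial_\theta S}{S}h^{\mu\nu}
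+\frac{E^\mu\partial_\theta E^\nu+E^\nu\partial_\theta E^\mu}{S},\qquad
\partial_\theta E=ax\,\partial_t-\frac{x}{s^2}\,\partial_\phi ,
\end{equation}
and (\ref{coframe}) gives $u_\mu\partial_\theta E^\mu=-2ax\sqrt{S\Delta}/W$. Thus
\begin{equation}
F_\theta=\partial_\theta p+(\rho+p)\frac{\partial_\theta S}{2S}
-\frac{2ax\sqrt\Delta}{W}\,q .
\end{equation}
Insert (\ref{main}), and use $\partial_\theta\beta=-\beta\,\partial_\theta S/2S$ and
$\partial_\theta S'=0$. The terms in $\lambda\,\partial_\theta S$ cancel, leaving
\begin{equation}
\frac{8\pi}{\beta}F_\theta=-\frac{3S'\partial_\theta S}{2S^2}-\partial_\theta\lambda
-\frac{asxQ}{W^2}.
\end{equation}
With $\partial_\theta S=-2a^2sx$ and $\partial_\theta\lambda=2asxQ/W^2$, this is
(\ref{force}).

\subsection*{2. The mass and the angular momentum}

The integrands of (\ref{MJ}) are $\sqrt{-h}\,K^t{}_t/4\pi$ and
$-\sqrt{-h}\,K^t{}_\phi/8\pi$, and $\beta\sqrt{-h}=\Delta\sqrt Z\,Ss/W$. Using
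(\ref{coframe}) and (\ref{K}), we obtain
\begin{align}
M&=\frac12\int_{-1}^1\frac{\sqrt ZS}{W}\,I_M\,dx, &
I_M&=\frac{\Delta S'}{2S}-\frac{\Delta\lambda X}{W}+\frac{s^2Q(XY+a\Delta)}{2W^2},
\label{Mgen}\\
J&=\frac14\int_{-1}^1\frac{\sqrt ZS}{W}\,s^2I_J\,dx, &
I_J&=-\frac{a\Delta\lambda X}{W}+\frac{Q(X^2+a^2\Delta s^2)}{2W^2}.
\label{Jgen}
\end{align}
Both are smooth at $r_+$. As a check, there they satisfy the Smarr relation
$M-2\Omega_HJ=\kappa\mathcal A/4\pi$, where $\mathcal A=2\pi\int(SX/W)\,dx$ is the
horizon area.

For the metric (\ref{reduced}) we have $W=S$, $X=R^2+a^2=S+a^2s^2$, $Q=2aR$ and
\begin{equation}
-\tilde\Delta\lambda=R-\mathcal M-R\frac{d\mathcal M}{dR}
-\frac{2R\,(X-2R\mathcal M)}{S}.
\end{equation}
The terms without $\mathcal M$ cancel in both integrands, and what is left is
\begin{equation}
I_M=\mathcal MX\,\partial_x\Big(\frac xS\Big)-\frac{RX}{S}\frac{d\mathcal M}{dR},
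\qquad
I_J=a\left(I_M+\frac{2\mathcal MR^2}{S}\right).
\end{equation}
Since $S=X$ at $x=\pm1$, the first expression integrates to (\ref{Mred}). In $J$, an
integration by parts turns the coefficient of $a\mathcal M\sqrt{\tilde Z}$ into
\begin{equation}
\frac14\int_{-1}^1\frac{2Xx^2+2R^2(1-x^2)}{S}\,dx=1 .
\end{equation}
The terms in $\mathcal M$ therefore drop out of $J-aM$, and those in
$d\mathcal M/dR$ combine into (\ref{Jred}).

\subsection*{3. Independence of the three conditions}

Let $0<|a|<m$. Any vacuum metric has $F_\mu=0$ and constant $M$ and $J$, so it is
enough to find metrics that obey two of the conditions and violate the third. By a
bump we mean a nonzero smooth function, small in $C^1$, with compact support in
$r>r_+$. Note that $Z$ enters (\ref{Mgen}) and (\ref{Jgen}) only through the overall
factor $\sqrt Z$.

First take $f=0$ and $A=B$, with $B-1$ a bump. Then $C\equiv0$, so all membranes are
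force-free. The function $\mathcal M=(r^2+a^2-\Delta/B^2)/2r$ is not constant, so
$J-aM$ is not identically zero. The ratios $M/\sqrt Z$ and $J/\sqrt Z$ are close to
$m$ and $am$, and equal to them outside the bump. We can thus choose $Z$ so that
either $M\equiv m$ or $J\equiv am$, and the other condition then fails.

Next take $B=1$ and let $f$ be a bump. By (\ref{Mgen}) and (\ref{Jgen}), the
condition $J=aM$ is an ordinary differential equation $c_1X'+c_0=0$, with
coefficients that are smooth in $r$, $X$, $f$ and $f'$. At the Kerr solution,
\begin{equation}
c_1=\frac a8\int_{-1}^1
\frac{s^2X(r^2-a^2)+\Delta(2-s^2)(2X-a^2s^2)}{S^2}\,dx ,
\end{equation}
which does not vanish for $r\ge r_+>|a|$. Set $X=r^2+a^2$ beyond the bump and
integrate inward. By continuous dependence on the coefficients, the solution exists
down to $r_+$ and stays close to Kerr, so the metric is regular. Choosing $Z$ to
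make $M\equiv m$ gives $J\equiv am$ too. If this metric were force-free, Result 5
with $B=1$ would give $\Delta(r)=R^2-2mR+a^2$. That means $R=r$ and $f=0$, a
contradiction.

\end{document}
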